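\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{properties}[theorem]{Properties}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathfrak b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-abelian statistics transmutation in a doped Laughlin bath}
\author{Claude}
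\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tracer particles in a 2D Laughlin bath to which a dilute second species of bosons is added. All interactions are two-body and of zero range. We prove that the added bosons form a Read--Rezayi state. When first the bath and then the number of added bosons become large, the eigenvalues of the Hamiltonian converge to those of ideal non-abelian anyons with $SU(2)_k$ statistics. Every level $k\ge2$ occurs, and ordinary delta interactions give Fibonacci anyons. No gap or screening hypothesis is needed. The proof combines Gaussian bounds for the 2D Coulomb gas with $L^2$ estimates for the $\db$ operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exchange of identical particles in the plane is a braid, and the braid group may act on the wave function through any unitary representation. If this representation has dimension larger than one, exchanges act by matrices that need not commute. Fibonacci anyons are the simplest type for which these matrices suffice for universal quantum computation~\cite{FLW}. Moore and Read~\cite{MR}, then Read and Rezayi~\cite{RR}, proposed quantum Hall states whose quasi-holes should be non-abelian anyons. These are ground states of $(k+1)$-body interactions, with $k=3$ in the Fibonacci case. Their statistics is read off from the monodromy of conformal blocks, and the arguments identifying this monodromy with the physical holonomy rest on a screening hypothesis~\cite{Read09,BGN}.

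Following~\cite{LR}, Lambert, Lundholm and Rougerie~\cite{LLR} posed the emergence of statistics as a question about a Hamiltonian: bind tracer particles to the quasi-holes and find their effective kinetic energy. For a bath of free fermions they showed, on a trial state, that bosonic tracers become fermions. For a Laughlin bath they conjectured abelian anyons. Spectral gaps have since been proved for the Laughlin state at filling $1/3$~\cite{OAI,SK} and for the bosonic Moore--Read state~\cite{ST}.

In this paper we derive non-abelian statistics from two-body forces. We add to the model of~\cite{LLR} a second species of bosons, called \emph{dopants}, which couple to the bath exactly as the tracers do. This has two consequences.

\medskip
\noindent\boxed{\textbf{A}} Particles bound to Laughlin quasi-holes inherit from the bath a singular weight $\prod|w_i-w_j|^{-2\alpha}$. For $\alpha=2/(k+1)$ it is not integrable where $k+1$ particles meet. A wave function that does not vanish there collapses onto a microscopic molecule. A weak two-body repulsion removes the molecules, and so acts as a $(k+1)$-body hard core.

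\medskip
\noindent\boxed{\textbf{B}} The singularity has the sign required by H\"ormander's $L^2$ estimate. This gives exponential decay of correlations among the dopants, which replaces the screening hypothesis.

\subsection{Model}

Fix integers $k\ge2$ and $p,\mu\ge1$ with
\[
\alpha:=\frac{p^2}{\mu}=\frac2{k+1}.
\]
The main example is $(p,\mu,k)=(1,2,3)$. For any $k$ one may take $p=2$, $\mu=2k+2$. There are
\begin{itemize}
\item $N$ bath particles $z_i$, bosons if $\mu$ is even and fermions otherwise;
\item $r$ bosonic tracers $y_a$, with $r\ge2$ even and fixed;
\item $n=\frac12(k(d+2)-r)$ bosonic dopants $w_i$, with $d$ a large even integer.
\end{itemize}
We put $m=n+r$ and list dopants and tracers together as $\bx=(x_1,\dots,x_m)=(\bw,\by)$.

The particles live on the sphere $\C\cup\{\infty\}$ with metric $\omega^{-2}|dz|^2$, where $\omega(z)=1+\eps^2|z|^2$, and area element $dA$. We describe a magnetic field $\frac12\Delta\varphi$ by its weight $e^{-\varphi}$. A one-body state then has squared norm $\int|\psi|^2e^{-\varphi}dA$, and its kinetic energy, measured from the lowest Landau level, is $\|2\omega\db\psi\|^2$. For bath, dopants and tracers we take respectively the weights
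\begin{equation}\label{eq:fields}
\omega^{-\mu(N-1)-pm},\qquad
\frac{\omega^{2-pN-\alpha(m-1)}}{(1+|w|^2)^{\B}},\qquad
\frac{\omega^{-pN-\alpha(m-1)}}{(1+|y|^2)^{\B'}},
\end{equation}
where, with $h=\frac3{4(k+2)}$ and $\nu=\frac12-\alpha$,
\[
\B=d+2-\alpha(m-1),\qquad \B'=\tfrac{d+2}2-\alpha n+\nu(r-1)-2h .
\]
For $\eps=1$ all three fields are uniform. For small $\eps$ the last two have in addition a bump near the origin, whose flux is independent of $N$.

Bath and dopants lie in their lowest Landau levels, which consist of the polynomials of degree at most $\mu(N-1)+pm$ and $pN+d$. As in~\cite{LLR}, the interactions involving the bath are infinitely strong: the wave function must vanish to order $\mu$ when two bath particles meet, and to order $p$ when a bath particle meets a dopant or a tracer. This describes the kernel of a sum of two-body pseudopotentials, which in the main example are delta potentials. Counting degrees, the allowed states are exactly
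\begin{equation}\label{eq:states}
\Psi_\Phi=\Phi(\by;\bw)\prod_{i,a}(z_i-x_a)^p\prod_{i<j}(z_i-z_j)^\mu,\qquad \Phi(\by;\cdot)\in\cP,
\end{equation}
where $\cP$ is the space of symmetric polynomials in $\bw$ of degree at most $d$ in each variable.

Let $\Omega$ be a permutation-invariant, relatively compact open subset of $\{\by\in\C^r:y_a\ne y_b\}$. We impose Dirichlet conditions on $\partial\Omega$, so the tracers are confined and have hard cores. Given a bounded symmetric potential $U(\by)$ and $\theta\in(\alpha,1)$, the energy is
\begin{equation}\label{eq:energy}
\mathcal E[\Psi]=\sum_{a=1}^r\|2\omega(y_a)\db_{y_a}\Psi\|^2+\langle\Psi,U\Psi\rangle+N^{-\theta}\langle\Psi,V\Psi\rangle,\qquad V=\sum_{i<j}\delta(w_i-w_j).
\end{equation}
We denote its eigenvalues by $E_1(n,N)\le E_2(n,N)\le\cdots$.

\subsection{Main result}

Let $\cV$ be the bundle of $SU(2)_k$ conformal blocks with spin $\frac12$ at each $y_a$. It is a holomorphic subbundle of the trivial bundle of $SU(2)$-invariant functionals on $(\C^2)^{\otimes r}$. Its rank is the number of walks from $0$ to $0$ in $\{0,\dots,k\}$ with $r$ steps $\pm1$. With $P_{ab}$ the exchange of two tensor factors, it carries the flat connection
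\begin{equation}\label{eq:KZ}
\nabla_a=\partial_{y_a}-\sum_{b\ne a}\Big(\frac{P_{ab}-\frac12}{k+2}+\frac12\Big)\frac1{y_a-y_b}.
\end{equation}
Without the last $\frac12$ this is the Knizhnik--Zamolodchikov (KZ) connection. Its braid monodromy is irreducible and unitarizable~\cite{TK,Wenzl}. Hence there is a permutation-invariant KZ-parallel metric $G$, unique up to a factor, and $G\prod_{a<b}|y_a-y_b|^{-1}$ is parallel for~\eqref{eq:KZ}.

The Hamiltonian of $r$ ideal anyons of this type (see~\cite{LQ}) is $\nabla^*\nabla+U$, acting on permutation-equivariant sections of $\cV$ over $\Omega$ with Dirichlet conditions. Let $E_j^{\rm eff}$ be its eigenvalues, for the limit as $N\to\infty$ of the metric $\omega^{-2}|dy|^2$.

\begin{theorem}[\textbf{Non-abelian statistics transmutation}]\label{thm:main}\mbox{}\\
There is a sequence $\eps=\eps_N\to0$, depending only on $p$ and $\mu$, such that for all $r,\Omega,U,\theta$ as above and every $j\ge1$,
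\begin{equation}\label{eq:main}
\lim_{n\to\infty}\lim_{N\to\infty}E_j(n,N)=E_j^{\rm eff}.
\end{equation}
Let $\Delta_N$ be the spectral gap of Haldane's Hamiltonian, the sum over pairs of the projectors on relative angular momenta smaller than $\mu$, for $N$ bath particles at flux $\mu(N-1)$. If
\begin{equation}\label{eq:gap}
p=1\quad\text{and}\quad N\Delta_N/(\log N)^2\to\infty,
\end{equation}
then~\eqref{eq:main} also holds in uniform fields, $\eps=1$.
\end{theorem}

The internal space of the anyons is visible already when they do not move.

\begin{theorem}[\textbf{Degeneracy for pinned tracers}]\label{thm:pinned}\mbox{}\\
Fix distinct $y_1,\dots,y_r$ and a large $n$, and let $1/\log N\le\eps\le1$. As $N\to\infty$, the form $V$ on the states~\eqref{eq:states} has exactly $\operatorname{rank}\cV$ eigenvalues of size at most $N^{\alpha+o(1)}$. All its other eigenvalues are at least $N^{1-o(1)}$.
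\end{theorem}

We add a few comments.

\medskip\noindent\textbf{(1)} In the main example all particles are bosons and all forces are delta potentials. The degeneracies for $r=2,4,6,8,\dots$ are the Fibonacci numbers $1,2,5,13,\dots$. An exchange acts on flat sections of~\eqref{eq:KZ} with eigenvalues $e^{3\pi i/5}$ and $e^{-4\pi i/5}$. These are exactly the braiding phases of Fibonacci anyons. We know of no earlier derivation of this statistics from a continuum Hamiltonian with two-body interactions.

\medskip\noindent\textbf{(2)} Theorem~\ref{thm:main} contains lower as well as upper bounds. Setting formally $p=\mu=k=1$ in~\eqref{eq:KZ} gives a line bundle with exchange phase $-1$, the transmutation found in~\cite{LLR}.

\medskip\noindent\textbf{(3)} The small parameter $\eps_N$ only serves to confine the dopants to a region in which the bath is homogeneous. Condition~\eqref{eq:gap} holds for $\mu=3$, since then $\Delta_N\ge1/25$ for large $N$~\cite{OAI}; see also~\cite{SK}. So $SU(2)_5$ statistics emerges in uniform fields. For $\mu=2$, Seidel and Tang~\cite{ST} report a proof of the gap in the plane and mention a candidate proof by Shen on the sphere. We do not use these.

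\medskip\noindent\textbf{(4)} The order of limits in~\eqref{eq:main} makes the dopants dilute. We do not treat a fixed ratio $n/N$, nor finite couplings to the bath.

\medskip\noindent\textbf{(5)} The physics literature contains several proposals for building non-abelian phases from abelian ones, for example~\cite{VB,YHM}. A two-species Fibonacci wave function based on the current algebra $(G_2)_1$ appears in~\cite{GSF}, and our main example has the same topological order. Tracers in a Moore--Read bath were studied numerically in~\cite{ZSJ,Bal}. Conformal blocks were related to square-integrability for a singular weight by Ramadas~\cite{Ram}, with a different exponent.

\subsection{Outline of the proof}

Integrating out the bath gives $\|\Psi_\Phi\|^2\propto\int|\Phi|^2W_N\,d\bw\,dA(\by)$, where $W_N$ contains the partition function of a Coulomb gas with $m$ pinned charges. In Section~\ref{sec:bath} we show that, suitably normalized, $W_N\le CW$ and $W_N\to W$ in measure, with
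\begin{equation}\label{eq:W}
W=\prod_{a<b}|x_a-x_b|^{-2\alpha}\prod_i(1+|w_i|^2)^{-\B}\prod_a(1+|y_a|^2)^{-\B'} .
\end{equation}
This is a form of the screening heuristic of~\cite{LLR}.

In Section~\ref{sec:RR} we show that $V$ selects the polynomials that are square-integrable for $W$, and that these form a copy of $\cV_\by$. This is Effect~\boxed{\textbf{A}}.

In Section~\ref{sec:metric} we show that the metric which $W$ induces on $\cV$ becomes parallel as $n\to\infty$. We follow the strategy proposed by Read~\cite{Read09}. The derivative of the metric is the expectation of a stress tensor, and local rotation invariance forces this to vanish if correlations decay. Effect~\boxed{\textbf{B}} supplies the decay. Section~\ref{sec:end} concludes the proof.

\section{Screening in the Laughlin bath}\label{sec:bath}

\subsection{Notation}

In this section $p,\mu$ are arbitrary positive integers and $N$ is large. We use the sphere with $\eps=1$, its normalized area $\sigma$, and the squared chordal distance
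\[
u(z,x)=\frac{|z-x|^2}{(1+|z|^2)(1+|x|^2)} .
\]
The cap $B(x,\delta)=\{u(\cdot,x)\le\delta\}$ has measure $\delta$. Integrals are taken against $\sigma$. With $\cD=(1+|z|^2)^2\partial\db$ we have $\cD\log u(\cdot,x)=\delta_x-1$. Derivatives are measured in the spherical metric, so that $\int|\partial f|^2=-\int f\cD f$. If $\cD f\ge-\lambda$ on $B(x,\delta)$ and $\delta\le\frac12$, the average of $f$ over this cap is at least $f(x)-2\lambda\delta$.

For a constant $R$, let $L_x$ be the average of $\log u(\cdot,x')$ over $x'\in B(x,R/N)$. With $u=u(\cdot,x)$ and $j=1,2$,
\begin{gather*}
L_x(z)=L_z(x),\qquad L_x=\log(u+\tfrac1N)+O(1),\qquad \cD L_x=\tfrac NR1_{B(x,R/N)}-1,\\
L_x\ge\log u-\tfrac CN,\qquad \|L_x-\log u\|_1\le\tfrac CN,\qquad |\nabla^jL_x|\le C(u+\tfrac1N)^{-j/2}.
\end{gather*}
Let $\PP_f$ be the probability measure proportional to $\prod_{i<j}u(z_i,z_j)^\mu\prod_ie^{f(z_i)}d\sigma(z_i)$, and $\varrho_f$ its one-point density. Put $\|g\|_\#=N\int\sup_{B(x,1/N)}|g|\,d\sigma(x)$.

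\subsection{Gaussian bounds}

The central limit theorem for the Coulomb gas~\cite{LS} concerns test functions that vary on scales much larger than $N^{-1/2}$. We need bounds down to that scale.

\begin{proposition}[\textbf{Exponential moments}]\label{prop:gauss}\mbox{}\\
Let $f\in C^{1,1}$ satisfy $\|\cD f\|_\infty\le N/8$ and $\|\cD f\|_1\le K$. Then
\begin{equation}\label{eq:gauss}
\Big|\log\E_0\,e^{\sum f(z_i)}-N\int f-\frac1{2\mu}\int|\partial f|^2\Big|\le C_K .
\end{equation}
Moreover $\varrho_f\le CN$, and $\E_f\,e^{\sum|g(z_i)|}\le C_K$ whenever $\|g\|_\#\le K$.
\end{proposition}

\begin{proof}
Take $R=8\mu$ and $\delta=R/N$. In Steps 1--3 we allow $\|\cD f\|_\infty\le N/4$.

\smallskip\noindent\textbf{Step 1: local particle numbers.} We use Thoma's isotropic averaging~\cite{Thoma}. Let $\cN_x$ count the particles in $B(x,1/N)$, and average the logarithm of the density in $z_1$ over $B(z_1,R'/N)$. Each term $\log u(z_1,z_j)$ with $u(z_1,z_j)\le4/N$ increases by at least $\log(R'/4)-1$. The other terms together decrease by at most $CR'$. Apply Jensen's inequality and integrate over $z_1\in B(x,1/N)$. As $R'$ is arbitrary, for every $s>0$,
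\[
\E_f\big[\cN_xe^{s\cN_x}\big]\le C_s\sup_{x'}\E_f\,\cN_{x'} .
\]
By Jensen's inequality again, the supremum is bounded, and hence so are all exponential moments of $\cN_x$. The same averaging gives $\varrho_f\le CN$. The last claim follows by convexity from $\sum|g(z_i)|\le N\int\cN_x\sup_{B(x,1/N)}|g|\,d\sigma(x)$.

\smallskip\noindent\textbf{Step 2: moving one particle.} Put $\phi=\mu\sum_iL_{z_i}+f$. We claim that
\begin{equation}\label{eq:move}
\E_f\,e^{\phi(x')-\phi(x)}\le C\,(1+Nu(x,x'))^\mu .
\end{equation}
The function $\phi+\frac N4u(\cdot,x)$ is strictly superharmonic outside the caps $B(z_i,\delta)$. It therefore attains its minimum at a point $x_*$ of some $B(z_i,\delta)$. Subtract this minimum. The result is nonnegative and vanishes at $x_*$. On $B(x_*,4\delta)$ its image under $\cD$ lies between $-CN$ and $CN\cN'_i$, where $\cN_i'\ge1$ counts the particles in $B(z_i,16\delta)$. So its average over $B(x_*,4\delta)$ is at most $C\cN_i'$, and then so is its value at $z_i$. Thus
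\[
\phi(z_i)+\tfrac N4u(z_i,x)\le\phi(x)+C\cN'_i .
\]
Let $\phi_i=\mu\sum_{j\ne i}\log u(\cdot,z_j)+f$. We have $\phi_i(z_i)\le\phi(z_i)+\mu\log N+C$, and the average of $\phi_i$ over $B(x',\delta)$ is at least $\phi(x')-\mu L_{x'}(z_i)-C$. Hence
\[
e^{\phi(x')-\phi(x)}\le\sum_ie^{C\cN_i'-Nu(z_i,x)/4}\,(1+Nu(z_i,x'))^\mu\,\frac1\delta\int_{B(x',\delta)}e^{\phi_i(t)-\phi_i(z_i)}d\sigma(t).
\]
The last integrand is the factor by which the density changes when $z_i$ is moved to $t$. Take expectations and exchange the names of $z_i$ and $t$. By Step~1 the result is at most $CN\int e^{-Nu(t,x)/4}(1+Nu(t,x'))^\mu d\sigma(t)$, which gives~\eqref{eq:move}.

In particular $\bar\phi=\E_f\phi$ has bounded oscillation on caps of measure $1/N$. Since $|\cD\bar\phi|\le CN$, we get $|\nabla\bar\phi|\le C\sqrt N$.

\smallskip\noindent\textbf{Step 3: a lower bound on the variance.} Let $\psi=\mu(L_{x'}-L_x)$ and $\Lambda=\log(1+Nu(x,x'))$. We claim that
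\begin{equation}\label{eq:var}
\operatorname{Var}_f\sum_i\psi(z_i)\ge\frac1\mu\int|\partial\psi|^2-C\ge2\mu\Lambda-C'.
\end{equation}
This is a classical version of the bound on the structure factor in the lowest Landau level~\cite{GMP}. Let $\Pi$ be the Lebesgue density of $\PP_f$ on $\C^N$, and put
\[
v=\frac{(1+|z|^2)^2\,\db\psi}{\mu N},\qquad \mathcal A=\Pi^{-1}\sum_i\partial_i\big(v(z_i)\Pi\big).
\]
Integrate by parts, using that $\Pi$ vanishes on the diagonals. We find $\E_f\mathcal A=0$ and
\begin{align*}
\E_f\Big[\mathcal A\sum\psi(z_i)\Big]&=-\frac1{\mu N}\int\varrho_f|\partial\psi|^2,\\
\E_f|\mathcal A|^2&=\int\varrho_f\Big(|\db v|^2+\frac{\mu(N-1)+2-\cD f}{(\mu N)^2}|\partial\psi|^2\Big)=\frac1{\mu N}\int\varrho_f|\partial\psi|^2+O(1).
\end{align*}
Since $\sum\psi(z_i)+\mathcal A$ has nonnegative variance, the left side of~\eqref{eq:var} is at least $(\mu N)^{-1}\int\varrho_f|\partial\psi|^2-C$.

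Now $\|\nabla|\partial\psi|^2\|_1\le C\sqrt N$. So, with an error $O(N)$ in the integral, we may replace $\varrho_f$ by its average over caps of measure $\delta$. This average is $N+\mu^{-1}\cD(\bar\phi-f)$. The term $\cD\bar\phi$ contributes $O(N)$ by Step~2. So does $\cD f$, because $|\partial\psi|^2\le CN$. This proves~\eqref{eq:var}.

\smallskip\noindent\textbf{Step 4: conclusion.} Let $F(s)=\log\E_f\,e^{s(\phi(x')-\phi(x))}$. Step~3 applies to $f+s\psi$ and gives $F''\ge2\mu\Lambda-C$ on $[0,1]$. Step~2 gives $F(1)\le\mu\Lambda+C$. The logarithms cancel in Taylor's formula, and
\[
\bar\phi(x')-\bar\phi(x)=F'(0)\le C .
\]
The function $\mu\int\log u(\cdot,z)\varrho_f(z)d\sigma(z)+f$ differs from $\bar\phi$ by $O(1)$, so it also has bounded oscillation. Its image under $\cD$ is $\mu(\varrho_f-N)+\cD f$. Applying this to $sf$ and testing against $f$,
\[
\int f\varrho_{sf}=N\int f+\frac s\mu\int|\partial f|^2+O(1),\qquad 0\le s\le1 .
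\]
Integration in $s$ gives~\eqref{eq:gauss}.
\end{proof}

\subsection{Asymptotics of the partition function}

Write $u_{ab}=u(x_a,x_b)$, $u_a=u(\cdot,x_a)$, $c_N=e^{-pN}N^{\alpha/2}$, and
\[
\Upsilon_N(\bx)=c_N^{-m}\prod_{a<b}\big(u_{ab}+\tfrac1N\big)^\alpha\ \E_0\prod_{i,a}u(z_i,x_a)^p .
\]

\begin{theorem}[\textbf{Screening of quasi-holes}]\label{thm:screen}\mbox{}
\begin{itemize}
\item[(i)] We have $C_m^{-1}\le\Upsilon_N\le C_m$ everywhere.
\item[(ii)] There is a sequence $\eps_N\to0$ with $\eps_N\ge1/\log N$ such that, for every $m$, the difference between $\Upsilon_N(\eps_N\bx)$ and its mean tends to $0$ in $L^1(\sigma^{\otimes m})$.
\item[(iii)] Under~\eqref{eq:gap}, the conclusion of \emph{(ii)} holds with $\eps_N=1$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Apply~\eqref{eq:gauss} to $f=p\sum_aL_{x_a}$, with $R$ large. Here $\int f=-pm$ and $\int|\partial f|^2=-p^2\sum_{a,b}\log(u_{ab}+\frac1N)+O(1)$. The remaining factor $\exp\big(p\sum_{i,a}(\log u_a-L_{x_a})(z_i)\big)$ is bounded above. Its $\PP_f$-expectation is bounded below by Jensen's inequality and $\varrho_f\le CN$.
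\end{proof}

\begin{proof}[Proof of (ii)]
\textbf{An operator formula.} Identify the lowest Landau level at flux $D=\mu(N-1)$ with the homogeneous polynomials of degree $D$ in the Fock space over $\C^2$. Let $\ell_x$ be multiplication by a unit linear form vanishing at $x$, so that $|\ell_x|^2=u(\cdot,x)$ on the unit sphere of $\C^2$. Let $\Psi_L$ be the normalized Laughlin state, and put
\[
t_x=D^{-p}(\ell_x^*)^p\ell_x^p,\qquad\Theta_x=c_N^{-1}t_x^{\otimes N}.
\]
We claim that, locally uniformly for distinct points,
\begin{equation}\label{eq:theta}
\begin{aligned}
\langle\Psi_L,\Theta_{x_1}\cdots\Theta_{x_m}\Psi_L\rangle&=e^{\lambda}\,\Upsilon_N(\bx)+o(1),\\
\|\Theta_{x_1}\cdots\Theta_{x_m}\Psi_L\|&\le C_m+o(1),
\end{aligned}
\end{equation}
where the constants $\lambda$ and $C_m$ do not depend on $\bx$.

The first quantity and the square of the second have the form $c_N^{-jm}\langle\Psi_L,t^{\otimes N}\Psi_L\rangle$, where $t$ is a word containing each $t_{x_a}$ exactly $j$ times, $j=1$ or $2$. In $t$, move all the $\ell^*$ to the left using $[\ell_{x_b}^*,\ell_{x_a}]=c_{ab}$, a scalar of modulus at most one. An ordered monomial with $l$ factors of each kind is the Toeplitz operator whose symbol is the corresponding product of $\bar\ell$'s and $\ell$'s, times $(D+2)\cdots(D+l+1)$. So $\langle\Psi_L,t^{\otimes N}\Psi_L\rangle=\E_0\prod_is(z_i)$, with a symbol satisfying $|s|\le C\prod_a(u_a+\frac1N)^{jp}$. Where all $Nu_a\ge1$,
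\begin{equation}\label{eq:symbol}
s=\prod_au_a^{jp}\,\Big[1+\frac\lambda N-\sum_a\frac{(j-1)\alpha}{Nu_a}+q+O\Big(\sum_a\frac1{(Nu_a)^2}\Big)\Big].
\end{equation}
Here $\lambda$ depends only on $j,m,p,\mu$. The function $q$ is a sum of terms $-\alpha c_{ab}/(N\ell_{x_a}\bar\ell_{x_b})$ with $a\neq b$, of which there are $j^2$ for each pair $\{a,b\}$. We set $q=0$ where some $Nu_a<1$. Placing $x_a$ at the origin, we compute
\[
\int\frac{c_{ab}}{\ell_{x_a}\bar\ell_{x_b}}\,d\sigma=\int_\C\frac{d^2z}{\pi(1+|z|^2)\,z\,(\bar z-\bar x_b)}=-\log u_{ab}.
\]
Put $f=\sum_a\big(jpL_{x_a}-\frac{(j-1)\alpha}{Nu_a+R}\big)$ with $R$ large. Then $\|\cD f\|_\infty\le N/9$, $\|\cD f\|_1\le C$, and
\begin{equation}\label{eq:dom}
|s|\le e^{f+g+\operatorname{Re}q},\qquad g=\frac CN+C\sum_a(1+Nu_a)^{-2},
\end{equation}
with constants independent of $\bx$. Also $\|g\|_\#\le C$ and $\|q\|_\#\le C(\bx)$.

For a fixed smooth $\psi$, \eqref{eq:gauss} applied to $f\pm\psi$ shows that $N^{-1}\sum\psi(z_i)\to\int\psi$ in $\PP_f$-probability. Since $\varrho_f\le CN$, this extends to integrable $\psi$. Thus $\sum_iq(z_i)\to j^2\alpha\sum_{a<b}\log u_{ab}$ in probability, with bounded exponential moments. On the other hand, \eqref{eq:gauss} gives $\E_0e^{\sum f(z_i)}\le Cc_N^{jm}\prod_{a<b} u_{ab}^{-j^2\alpha}$. The powers of $u_{ab}$ cancel, and Cauchy--Schwarz gives the second line of~\eqref{eq:theta}.

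For $j=1$ only different points are contracted. The error in~\eqref{eq:symbol} then improves to $O(\sum_aN^{-2}u_a^{-1})$, with $q$ untruncated and constants depending on $\bx$, as long as all $u_a\ge N^{-3/2}$. With probability tending to one this holds for every $z_i$. So $\prod_i(s/\prod_au_a^p)(z_i)\to e^\lambda\prod u_{ab}^\alpha$ in probability. The bound~\eqref{eq:dom} supplies uniform integrability, and the first line of~\eqref{eq:theta} follows.

\smallskip\noindent\textbf{Choice of the scale.} By~\eqref{eq:theta}, the dependence of $\Upsilon_N$ on $x_1$ is asymptotically that of
\[
F(x)=\langle\xi(x),\zeta\rangle,\qquad\xi(x)=\Theta_x\Psi_L,
\]
where $\|\xi\|$ and $\|\zeta\|$ are bounded. As $\Psi_L$ is rotation invariant, $\xi$ is equivariant. Let $a_l$ be the squared norm of the component of $\xi(x)$ of total angular momentum $l$, so that $\sum a_l\le C$. The corresponding part $F_l$ of $F$ is a spherical harmonic of degree $l$, and Schur orthogonality gives
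\begin{equation}\label{eq:schur}
\int|F_l|^2\le\frac{a_l\|\zeta\|^2}{2l+1}.
\end{equation}
Split $F(\eps x)$ in three parts.
\begin{itemize}
\item The sum over $l\le\eps^{-1/2}$ has gradient $O(\eps^{-1/2})$ on the sphere. After rescaling it is constant up to $O(\sqrt\eps)$ on bounded sets.
\item The sum over $l>\eps^{-3}$ has mean square $O(\eps)$ by~\eqref{eq:schur}, since the law of $\eps x$ has density at most $\eps^{-2}$.
\item The rest is bounded by $C\big(\sum_{\eps^{-1/2}<l\le\eps^{-3}}a_l\big)^{1/2}$.
\end{itemize}
For $\eps=2^{-6^i}$ with $J\le i\le2J$, these ranges of $l$ are disjoint, so one of the last sums is at most $C/J$. Let $\eps_N$ be the corresponding scale. Take $J=J_N\to\infty$ so slowly that $\eps_N\ge1/\log N$, and that the errors in~\eqref{eq:theta} tend to zero for $m\le J$ and $u_{ab}\ge8^{-6^{2J}}$. Then resampling $x_1$ changes $\Upsilon_N(\eps_N\bx)$ by $o(1)$ in probability. By symmetry the same holds for each variable, and (ii) follows because $\Upsilon_N$ is bounded.
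\end{proof}

\begin{proof}[Proof of (iii)]
By~\eqref{eq:schur} it suffices to show that $a_l\to0$ for each $l\ge1$. The component in question is orthogonal to $\Psi_L$, and equals $\int\psi(x)\xi(x)d\sigma(x)$ for a fixed bounded $\psi$. We bound its energy.

Here $t_x=(1+J)/D$, where $J=\ell_x\ell_x^*$ generates the rotations about $x$. On two particles,
\[
D^2\,t_x\otimes t_x=\big(1+\tfrac12(J_1+J_2)\big)^2-\tfrac14(J_1-J_2)^2 .
\]
The first term preserves the order of vanishing at $z_1=z_2=z$. The second lowers it by two and multiplies the leading coefficient by $O(u(z,x))$. Let $\Psi_z$ be the leading coefficient of $\Psi_L$, a Laughlin function of $N-2$ particles with a quasi-hole of order $2\mu$ at $z$.

Part (i), for two quasi-holes of order $\mu$, shows that the two-particle marginal of $|\Psi_L|^2$ is comparable to $\|\Psi_z\|^2(u/(Nu+1))^\mu$. Hence $\|\Psi_z\|^2\le CN^\mu$. By~\eqref{eq:dom} and Proposition~\ref{prop:gauss}, applied to $f+2\mu L_z$,
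\[
\|c_N^{-1}t_x^{\otimes(N-2)}\Psi_z\|\le C\big(u(z,x)+\tfrac1N\big)^{-2}\|\Psi_z\| .
\]
If a two-particle function vanishes to order $\mu-2$, its component of relative angular momentum $\mu-2$ has squared norm at most $CN^{1-\mu}$ times that of its leading coefficient. (By Schur's lemma it is enough to test the highest weight vector.) The energy is therefore at most
\[
CN^2\cdot N^{1-\mu}\cdot N^{\mu}\Big(\frac1{N^2}\int_0^1\frac{u\,du}{(u+1/N)^2}\Big)^2\le C\frac{(\log N)^2}N .
\]
It is at least $\Delta_Na_l$, so $a_l\to0$.
\end{proof}

We return to the model. By~\eqref{eq:fields} and~\eqref{eq:states}, the weight left after integrating out the bath is a constant multiple of
\begin{equation}\label{eq:WN}
W_N=W\cdot\frac{\Upsilon_N(\eps\bx)}{\int\Upsilon_N(\eps\,\cdot)\,d\sigma^{\otimes m}}\prod_{a<b}\Big(\frac{u(\eps x_a,\eps x_b)}{u(\eps x_a,\eps x_b)+1/N}\Big)^\alpha .
\end{equation}
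Thus $W_N\le CW$. For $\eps$ as in Theorem~\ref{thm:screen}(ii) or (iii), $W_N\to W$ locally in measure.

\section{Emergence of the Read--Rezayi states}\label{sec:RR}

\subsection{Clustered polynomials}

Call a symmetric polynomial \emph{clustered} if it vanishes when $k+1$ variables coincide. Let $E_\by\subset\cP$ consist of the clustered polynomials that also vanish when $k$ variables equal one of the $y_a$. We use two groups of known facts. The first is from~\cite{FS,AKS,Read06}.

\begin{properties}[\textbf{Counting}]\label{pro:count}\mbox{}\\
A nonzero clustered polynomial in $l$ variables has degree at least $\sum_{i=0}^{l-1}2\lfloor i/k\rfloor$.

The clustered part of $\cP$ has a filtration indexed by $(m_1,\dots,m_k)$ with $\sum im_i=n$. One evaluates on $m_i$ groups of $i$ coinciding variables, and divides by $(x-x')^{2\min(i,j)}$ for each pair of groups of sizes $i,j$ at positions $x,x'$. This identifies the graded piece with the polynomials that are symmetric in the groups of each size $i$, and of degree at most $p_i=i(d+2)-2\sum_j\min(i,j)m_j$ in their positions.

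The total dimension is the number of sequences of integers $n_0,\dots,n_d\ge0$ with sum $n$ and $n_l+n_{l+1}\le k$.
\end{properties}

The second group is the construction of the Read--Rezayi functions~\cite{RR} from the level $k$ current algebra~\cite{TK,FS,ZF}. For $\Gamma\in\cV_\by$, let $\Psi^{(n)}_\Gamma(\bw)$ be the correlation function of $n$ raising currents $e(w_i)$, with highest weight vectors at the $y_a$ and an extremal vector of the vacuum module at infinity.

\begin{properties}[\textbf{Conformal blocks}]\label{pro:cft}\mbox{}
\begin{itemize}
\item[(a)] $\Psi^{(n)}_\Gamma$ belongs to $E_\by$ and depends holomorphically on $(\by,\Gamma)$. If it vanishes for all $n$ then $\Gamma=0$, because the modes of $e$ generate the vacuum module from its extremal vectors.
\item[(b)] For KZ-flat $\Gamma$, the parafermion correlators
\[
\Psi^{(n)}_\Gamma\prod_{i<j}(w_i-w_j)^{-2/k}\prod_{i,a}(w_i-y_a)^{-1/k}\prod_{a<b}(y_a-y_b)^{-1/2k}
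\]
form a M\"obius invariant space, with weights $1-\frac1k$ in $w_i$ and $h-\frac1{4k}$ in $y_a$. The parafermion stress tensor acts on $\Psi^{(n)}_\Gamma$ by
\begin{multline*}
T(x)=\sum_l\Big(\frac1{(x-w_l)^2}+\frac{\partial_{w_l}}{x-w_l}\Big)+\sum_a\Big(\frac h{(x-y_a)^2}+\frac{\partial_{y_a}}{x-y_a}\Big)\\
-\frac1k\Big(\sum_l\frac1{x-w_l}+\sum_a\frac{1/2}{x-y_a}\Big)^2 .
\end{multline*}
\item[(c)] With suitable normalizations and $c_k=\frac{k+2}{k(k-1)}$, as $t_1,\dots,t_k\to x$,
\begin{multline*}
\Psi^{(n+k)}_\Gamma(t,\bw)=\prod_{i,l}(t_i-w_l)^{2/k}\prod_{i,a}(t_i-y_a)^{1/k}\\
\times\Big[\Big(1+c_k\sum_{i<j}(t_i-t_j)^2\,T(x)\Big)\Psi_\Gamma^{(n)}(\bw)+O(|t-x|^3)\Big].
\end{multline*}
\end{itemize}
\end{properties}

From now on $\by$ stays in a compact set of configurations of distinct points, and all estimates are uniform there.

\begin{lemma}[\textbf{Identification of the fibre}]\label{lem:iso}\mbox{}\\
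For large $n$, the map $\Gamma\mapsto\Psi^{(n)}_\Gamma$ is an isomorphism from $\cV_\by$ to $E_\by$.
\end{lemma}

\begin{proof}
The kernels decrease with $n$ by (c), and have trivial intersection by (a). By compactness they vanish for large $n$. It remains to bound $\dim E_\by$.

In Properties~\ref{pro:count} we have $p_k=r$, and $p_i=\frac{ir}k-2\sum_{j<k}(\min(i,j)-\frac{ij}k)m_j$ for $i<k$. So $\Sigma=\sum\prod_{i<k}\binom{p_i+m_i}{m_i}$, summed over the nonzero graded pieces, is independent of $n$ for large $n$. On $E_\by$ each group of size $k$ contributes a factor $\prod_a(x-y_a)$, which uses up its degree. Hence $\dim E_\by\le\Sigma$. The whole clustered space has dimension $\sim\Sigma\,(d/2)^r/r!$ as $d\to\infty$, because $m_k\sim d/2$.

Now count the sequences, setting $n_{-1}=n_{d+1}=0$. Define a height in $\{0,\dots,k\}$, equal to $n_l$ for odd $l$ and to $k-n_l$ for even $l$. It starts and ends at $0$, can rise only after odd $l$ and fall only after even $l$, and has total variation $k(d+2)-2n=r$. The number of such sequences is $\sim(\operatorname{rank}\cV)(d/2)^r/r!$. Thus $\Sigma=\operatorname{rank}\cV$.
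\end{proof}

\subsection{Power counting at mergings}\label{sec:power}

Fix $n$ and a Hilbert norm $|\cdot|_0$ on $\cP$. At fixed $\by$, write $Q_N(\Phi)=\int|\Phi|^2W_N\,d\bw$, and let $V_N(\Phi)$ be the same integral with $V$ inserted.

\begin{proposition}[\textbf{Two-body repulsion enforces clustering}]\label{prop:contact}\mbox{}\\
We have $E_\by=\cP\cap L^2(W)$. If $1/\log N\le\eps\le1$, then
\begin{align*}
V_N(\Phi)&\le N^{\alpha+o(1)}|\Phi|_0^2&&\text{for }\Phi\in E_\by,\\
Q_N(\Phi)&\le N^{-1+o(1)}V_N(\Phi)&&\text{for }\Phi\in E_\by^\perp .
\end{align*}
\end{proposition}

Since $Q_N\ge c|\cdot|_0^2$, Theorem~\ref{thm:pinned} follows from this and Lemma~\ref{lem:iso} by min-max.

\begin{proof}
By~\eqref{eq:WN}, up to factors $N^{o(1)}$, $W_N$ is obtained from $W$ by cutting off chordal distances at $\delta=N^{-1/2}$. Using finitely many rotations we may assume that all points lie in a bounded set.

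A \emph{pattern} is a partition of the $m$ points into clusters $S$, none containing two tracers, together with a degree $j_S\ge0$ for each cluster. Let $\Phi_\pi$ be the component of $\Phi$ that is homogeneous of degree $j_S$ in the relative coordinates of each $S$. These are measured from the tracer if $S$ has one, and from the center of mass otherwise. Put
\[
e_S=j_S+\frac{(|S|-1)(k+1-|S|)}{k+1},\qquad e_\pi=\sum_Se_S .
\]

\smallskip\noindent\textbf{Upper bound.} We use Hepp sectors~\cite{Hepp}. Repeatedly join the closest two points that are not yet connected, as long as their distance is less than a small constant. The resulting edge vectors $|t_1|\le\dots\le|t_q|$, with one point in each tree, are linear coordinates. In each of the finitely many sectors, every mutual distance is comparable to some $|t_i|$ or to $1$.

Expand $\Phi$ in monomials in $t$. For each monomial, the integrand is the exponential of a linear function of the variables $\log(|t_i|+\delta)$, which range over a simplex. The integral is therefore at most $C(\log N)^q$ times the largest value at a vertex. At a vertex the first few edges have size $\delta$ and the others size $1$. The small edges define a pattern, and we obtain
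\begin{equation}\label{eq:upper}
Q_N(\Phi)\le N^{o(1)}\max_\pi N^{-e_\pi}|\Phi_\pi|_0^2 .
\end{equation}
The same argument with $t_1=0$ bounds $V_N(\Phi)/N$, with the maximum restricted to patterns having a cluster of size at least two. With $\delta=0$ it shows that $\Phi\in L^2(W)$ if $e_\pi>0$ for all such patterns with $\Phi_\pi\ne0$.

\smallskip\noindent\textbf{Clustered polynomials.} For $2\le|S|\le k$ we have $e_S\ge1-\alpha$. If $\Phi$ is clustered and $S$ consists of $l$ dopants and a tracer, Properties~\ref{pro:count} give
\[
e_S\ge e(l):=\sum_{i=0}^{l-1}\big(2\lfloor i/k\rfloor+1-\alpha(i+1)\big).
\]
The function $e$ is concave between consecutive multiples of $k$, with $e(k+1)=1$ and $e(qk)=\frac k{k+1}q(q-1)$. So $e(l)\ge1$ for $l>k$. For $l>k$ dopants without a tracer, the bound is $e(l)-1+\alpha l\ge2$. The only remaining case is that of $k$ dopants at a tracer, where $e_S=j_S$, and $j_S\ge1$ if $\Phi\in E_\by$.

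This proves the bound on $V_N$ and the inclusion $E_\by\subset L^2(W)$. Conversely, a cluster with $|S|=k+1$ and $j_S=0$ has $e_S=0$ and makes the integral against $W$ diverge.

\smallskip\noindent\textbf{Lower bound.} Suppose that $w_1,w_2$ lie in one cluster of $\pi$. Restrict the integral $V_N$ to relative coordinates in balls of radius $\delta$, with the centers in fixed disjoint discs. The weight is comparable to a constant there, and components of different degrees are orthogonal. Hence
\begin{equation}\label{eq:lower}
V_N(\Phi)\ge N^{1-e_\pi-o(1)}\,\big|\Phi_\pi|_{w_1=w_2}\big|_0^2 .
\end{equation}
If a cluster of size at least two has $e_S\le0$, it contains $l\ge k\ge2$ dopants, and $j_S\le l(l-k)/(k+1)<l(l-1)/2$. A nonzero symmetric polynomial of this degree is not divisible by the Vandermonde determinant, so it does not vanish on $w_1=w_2$. The corresponding term in~\eqref{eq:upper} is thus controlled by~\eqref{eq:lower}. All other terms have $e_\pi\ge0$, and so
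\[
Q_N(\Phi)\le N^{o(1)}\big(|\Phi|_0^2+V_N(\Phi)/N\big).
\]
Finally, apply~\eqref{eq:lower} to the patterns with one cluster of size $k+1$ and degree zero, all others being singletons. The common kernel of these components is $E_\by$, whose dimension is independent of $\by$. So $|\Phi|_0^2\le N^{-1+o(1)}V_N(\Phi)$ on $E_\by^\perp$.
\end{proof}

\section{Calculation of the emerging metric}\label{sec:metric}

Let $\widehat W=W\prod_{a<b}|y_a-y_b|$ and $H_n(\Gamma',\Gamma)=\int\overline{\Psi^{(n)}_{\Gamma'}}\,\Psi^{(n)}_\Gamma\,\widehat W\,d\bw$.

\begin{theorem}[\textbf{The metric is asymptotically parallel}]\label{thm:metric}\mbox{}\\
There are constants $C_n$ such that $H_n/C_n\to G$ locally uniformly as $n\to\infty$.
\end{theorem}

In this section constants do not depend on $n$. We put
\[
\kappa=\tfrac2k-\alpha>0,\qquad\gamma=\tfrac1k-\alpha,\qquad\beta=\kappa n+\gamma r,
\]
and note that $\gamma^2/\kappa=\nu+\frac1{2k}$. Functions of $\bw$ are viewed as sections of $\mathcal O(d)$ in each variable, so that rotations of the sphere act on them. Write $|\Psi|^2\widehat W$ in terms of the parafermion correlator and chordal distances. What remains is $(1+|w_i|^2)^{-2/k}$ for each dopant and $(1+|y_a|^2)^{2h-1/2k}$ for each tracer. By Properties~\ref{pro:cft}(b), $H_n$ is therefore rotation invariant. This is the reason for our choice of $\B'$.

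\subsection{Decay of correlations}

At fixed $\by$, $\widehat W$ is a multiple of a weight of the form
\begin{equation}\label{eq:adm}
W_*=\prod_{i<j}u(w_i,w_j)^{-\alpha}\prod_{i,a}u(w_i,y_a)^{-s_a}\prod_i(1+|w_i|^2)^{-d-2},\qquad0\le s_a\le\alpha .
\end{equation}
Here we allow a bounded number of additional pinned points. We have $W_*\propto|\cG|^2\prod_i(1+|w_i|^2)^{-\B_*}$, where $\cG$ is multivalued and holomorphic, and $\B_*=\kappa n+O(1)$. Let $P$ be the orthogonal projection of $L^2(W_*)$ on its holomorphic functions. These are polynomials of degree at most $d$ in each variable, and $P$ preserves symmetry.

We say that $F$ is \emph{holomorphic off} a closed set $K$ if $\db_iF=0$ on $\{w_i\notin K\}$ for every $i$. For a smooth vector field $v\partial$ on the sphere and a holomorphic family $\Psi(\by;\cdot)$ of square-integrable symmetric polynomials, put
\[
\cM_v\Psi=W_*^{-1}\Big[\sum_i\partial_{w_i}\big(v(w_i)W_*\Psi\big)+\sum_av(y_a)\,\partial_{y_a}(W_*\Psi)\Big].
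\]
In a Hepp sector the vector field moves each $t_i$ by $O(|t_i|)$. It lowers no order of vanishing and has bounded action on each $\log u$. So $\cM_v\Psi\in L^2(W_*)$, and integration by parts produces no boundary terms:
\begin{equation}\label{eq:ward}
\langle\Psi',\cM_v\Psi\rangle=\sum_av(y_a)\,\partial_{y_a}\langle\Psi',\Psi\rangle .
\end{equation}
Multiplying $W_*$ by a function of $\by$ only adds a scalar to $\cM_v$.

\begin{lemma}[\textbf{Decoupling}]\label{lem:dec}\mbox{}\\
Let $F,F'\in L^2(W_*)$ be holomorphic off sets $K,K'$ at distance at least $c_0>0$. Then
\begin{equation}\label{eq:dec}
|\langle(1-P)F,F'\rangle|\le Ce^{-c\sqrt n}\|F\|\|F'\| .
\end{equation}
Moreover $\|(1-P)\cM_v\Psi\|\le C_v\,n\|\Psi\|$.
\end{lemma}

The first bound is an Agmon estimate on $(0,1)$-forms, in the spirit of Helffer and Sj\"ostrand~\cite{HS}. The second is a standard step in curvature computations for Bergman bundles~\cite{Ber}.

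\begin{proof}
Replace each $\log u$ in $\log W_*$ by $\vartheta(\log u)$. Here $\vartheta$ is smooth and convex, equal to the identity on $[-\Lambda,\infty)$ and constant near $-\infty$, with $\vartheta''\le1/\Lambda$. This gives smooth weights $e^{-\phi}\le W_*$ that converge to $W_*$ as $\Lambda\to\infty$. Polynomials of degree at most $d$ form a finite-dimensional space, so by Fatou's lemma distances to them converge. By polarization it suffices to prove the bounds for $e^{-\phi}$ with $\Lambda$ large.

Identify a $(0,1)$-form with a vector field $X=(X^j)$, so that $\db^*X=-\sum_je^\phi\partial_j(e^{-\phi}X^j)$. The Bochner--Kodaira identity~\cite{Dem} reads
\[
Q(X):=\|\db X\|^2+\|\db^*X\|^2=\int\Big(\sum_{j,l}|\db_lX^j|^2+\sum_{j,l}\phi_{j\bar l}X^j\overline{X^l}\Big)e^{-\phi},
\]
with lengths taken in the spherical metric. The Levi form of $\phi$ is the sum of a diagonal part, between $\B_*$ and $d+2$, and of nonnegative multiples of the forms $\vartheta''|\partial\log u|^2$. Thus $Q(X)\ge\B_*\|X\|^2$. There is consequently an $X$ with $\db X=0$ and $\db^*X=(1-P)F$, and $\B_*\|X\|^2\le\|F\|^2$.

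For a real function $\eta$ on the sphere, set $(\eta X)^j=\eta(w_j)X^j$. If $\eta$ vanishes near $K$, then $Q(X,\eta^2X)=\langle(1-P)F,\db^*(\eta^2X)\rangle=0$. Subtracting this from $Q(\eta X)$,
\[
Q(\eta X)=\int\Big(\sum_j|\db\eta(w_j)|^2|X^j|^2-\frac12\sum_{j\ne l}\big(\eta(w_j)-\eta(w_l)\big)^2\phi_{j\bar l}X^j\overline{X^l}\Big)e^{-\phi}.
\]
Since $|\phi_{j\bar l}|\le C/(\Lambda\, u(w_j,w_l))$ for $j\ne l$, the second sum tends to zero as $\Lambda\to\infty$. Take $\eta=(e^{\lambda\psi}-1)/(e^\lambda-1)$, where $0\le\psi\le1$ is $0$ near $K$ and $1$ near $K'$, and $\lambda=c\sqrt n$ with $c$ small. Then $|\db\eta|^2\le\frac12\B_*(\eta^2+e^{-2\lambda})$, so $Q(\eta X)\le e^{-2\lambda}\|F\|^2+o(1)$. Now~\eqref{eq:dec} follows from $\langle\db^*X,F'\rangle=\langle\db^*(\eta X),F'\rangle$.

For the second bound take $F=\cM_v\Psi$ and $Y^j=v(w_j)\Psi$. Up to a polynomial, $F=-\db^*Y-\sum_av(y_a)(\partial_{y_a}\phi)\Psi$. Therefore
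\[
Q(X)=\langle\db^*X,F\rangle=-\int\Big(\sum_j\overline{\db_jX^j}\;\db v(w_j)+\sum_l\overline{X^l}\sum_xv(x)\,\partial_x\db_l\phi\Big)\Psi e^{-\phi},
\]
where $x$ runs over all points, mobile and pinned. The derivative of each $\log u$ along $\sum_xv(x)\partial_x$ is bounded. Cauchy--Schwarz, applied term by term to the Levi form, gives $Q(X)\le Cn\,Q(X)^{1/2}\|\Psi\|$.
\end{proof}

\subsection{Adding clusters}

By Properties~\ref{pro:cft}(c), the stress tensor is a derivative at a cluster of $k$ additional dopants. We hold such clusters in place by almost critical pinned points.

Let $x_1,\dots,x_M$ be at distances at least $c_0$ from each other and from the tracers, with $M$ fixed. Normalize $\widehat W$ as in~\eqref{eq:adm}. For $\Psi=\Psi^{(n)}_\Gamma$, let $\Psi^+$ be the multiple of $\Psi^{(n+Mk)}_\Gamma$ whose pointwise norm is $|\Psi|\prod_{i,j}u(w_i,x_j)$ when $k$ dopants sit at each $x_j$. Let $W^+$ be the weight~\eqref{eq:adm} for $n+Mk$ dopants and degree $d+2M$, with exponent $\alpha$ at the tracers and $\alpha(1-\tau)$ at the $x_j$, where $0<\tau<1$. By Section~\ref{sec:power} and Lemma~\ref{lem:iso}, the $\Psi^+$ are exactly the symmetric polynomials in $L^2(W^+)$.

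The next bound is of Ohsawa--Takegoshi type; compare~\cite{OT,BL}.

\begin{lemma}[\textbf{Cost of adding clusters}]\label{lem:OT}\mbox{}\\
We have $\|\Psi^+\|^2\le(Cn^k/\tau)^M\|\Psi\|^2$.
\end{lemma}

\begin{proof}
We remove one cluster at a time. Let $t=-\alpha\sum_i\log u(w_i,x_M)\ge0$, and let $\mathsf m$ be the image under $t$ of the measure $|\Psi^+|^2W^+e^{\tau t}d\bw$. Thus $\|\Psi^+\|^2=\int e^{-\tau t}d\mathsf m$.

In the power counting for $\int e^{-\lambda t}d\mathsf m$, the only exponent that tends to zero with $\lambda$ is $e_\pi=k\alpha\lambda$. It belongs to the pattern whose only nontrivial cluster is $k$ dopants at $x_M$, with degree zero, and it occurs at most once per sector. The pole at $\lambda=0$ is therefore simple, and its residue is found by setting this cluster equal to $x_M$ in all factors not internal to it. As $(k+1)\alpha=2$, the powers of $u(w_i,x_M)$ cancel. Hence
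\begin{equation}\label{eq:res}
\lim_{\lambda\to0}\lambda\int e^{-\lambda t}d\mathsf m\le Cn^k\|\Psi^-\|^2,
\end{equation}
where $\Psi^-$ is the function with $M-1$ clusters added.

The weight $W^+e^{\tau t}$ admits no nonzero symmetric polynomial. Indeed, such a polynomial would come from a block and vanish when $k$ dopants sit at $x_M$, and would be zero by Properties~\ref{pro:cft}(c) and Lemma~\ref{lem:iso}. For $s\ge0$ and $0<\lambda<1$ define
\[
g(t)=\int_{-\infty}^t\frac{dt'}{e^{s-t'}+e^{\lambda(t'-s)}} .
\]
This function is bounded and log-concave, and $f=g'/g$ lies in $(0,1]$. Off the diagonals, the Levi form of $-\log(W^+e^{\tau t}g(t))$ exceeds $-f'(t)|\partial t|^2$.

H\"ormander's theorem~\cite{Dem} bounds the squared distance from $F$ to the holomorphic functions by the integral of $|\db F|^2$, measured with the inverse Levi form. We apply it on the complement of the diagonals, which is Stein, to $F=f(t)\Psi^+$. This $F$ is symmetric, hence orthogonal to all square-integrable holomorphic functions. We obtain $\int f^2g\,d\mathsf m\le-\int f'g\,d\mathsf m$, that is, $\int g''d\mathsf m\le0$. Explicitly,
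\[
c\,\mathsf m([s,s+1])\le\int\frac{e^{s-t}}{(e^{s-t}+e^{\lambda(t-s)})^2}\,d\mathsf m\le\lambda e^{\lambda s}\int e^{-\lambda t}d\mathsf m .
\]
Let $\lambda\to0$, use~\eqref{eq:res}, and sum over $s=0,1,2,\dots$ with weights $e^{-\tau s}$.
\end{proof}

\subsection{Observables with spin}

Let $\rho=e^{-n^{1/8}}$. Put $\chi_{x,s}=\prod_i\chi_0(u(w_i,x)/s^2)$, where $\chi_0$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$, and write $\chi=\chi_{x,\rho}$. In a rotated coordinate centered at $x$, define
\[
\Xi(t;\bw)=\prod_{i,l}\Big(1-\frac{t_i}{w_l}\Big)^{-\alpha}\prod_{i,a}\Big(1-\frac{t_i}{y_a}\Big)^{-\alpha}\ \frac{\Psi_\Gamma^{(n+k)}(t,\bw)}{\prod_lw_l^2\prod_a(-y_a)} .
\]
With $S_j=\kappa\sum_lw_l^{-j}+\gamma\sum_ay_a^{-j}$, Properties~\ref{pro:cft}(c) give
\begin{equation}\label{eq:Xi}
\Xi=e^{-S_1\sum t_i-\frac12S_2\sum t_i^2}\Big(1+c_k\sum_{i<j}(t_i-t_j)^2\,T(0)\Big)\Psi+O(|t|^3).
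\end{equation}
An \emph{observable} at $x$ is a map $O_x\Psi=\chi'\cdot(\sD\Xi)(0;\cdot)$. Here $\sD$ is a partial derivative in $t$ of order $j\le2$, and $\chi'$ is one of
\[
\chi,\qquad\partial_x\chi,\qquad\sum_lw_l^{-1}\partial_{w_l}\chi .
\]
A rotation by an angle $\varphi$ about $x$ multiplies these by $e^{-ij'\varphi}$, with $j'=0,1,2$ respectively. The \emph{spin} of $O_x$ is $j+j'$. We write $[O]$ for the form $\langle\Psi',O\Psi\rangle$ on $E_\by$, and measure its norm relative to $H_n=[1]$.

\begin{proposition}[\textbf{Observables of nonzero spin vanish}]\label{prop:spin}\mbox{}\\
Fix a sufficiently large number of disjoint closed annuli centered at $y_1$, with the other tracers outside them. For each large $n$, one of these annuli $\mathcal R$ satisfies
\[
\int_{\mathcal R}\|[O_x]\|\,d\sigma(x)=O(n^{-\infty})
\]
for all observables of nonzero spin.
\end{proposition}

\begin{proof}
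\textbf{Step 1: factorization.} Split the variables of $\Psi^+$ into $M$ clusters $t$, each written in the coordinate centered at its $x_j$, and $n$ outer variables $\bw$. Let $s\le\rho$. Where $|t|\le s/2$ and all $u(w_i,x_j)\ge s^2$,
\[
W^+=W_{\rm in}(t)\,|g(t,\bw)|^2\,W_{\rm out}(\bw).
\]
Here $W_{\rm in}\ge c$ contains the factors internal to the clusters and their pinned points. The function $g$ is holomorphic, with $g(0,\bw)=1$, and
\[
|\Psi^+(0,\bw)|^2\,W_{\rm out}=|\Psi|^2\,\widehat W\prod_{i,j}u(w_i,x_j)^{\alpha\tau}.
\]
By Cauchy's formula, a derivative at $t=0$ of order at most two is the $L^2(W_{\rm in})$ scalar product with a function of norm at most $s^{-C}$, supported in $|t|\le s/2$. Taking $M=1$, $s=\rho$, $\tau=n^{-2}$ and using Lemma~\ref{lem:OT}, we get
\begin{equation}\label{eq:crude}
\|O_x\Psi\|\le\rho^{-C}\|\Psi\| .
\end{equation}

From now on $\tau=e^{-n^{1/4}}$ and $M=(\operatorname{rank}\cV)^2+1$. Call $x$ \emph{regular} if $\|[1_{\chi_{x,\tau}\ne1}]\|\le\tau$. The trace of this form has integral $O(n\tau^2)$ in $x$. So the irregular points have measure $O(n\tau)$, and by~\eqref{eq:crude} we may ignore them. It suffices to prove the following for each type of observable: among any $M$ regular points taken from distinct annuli, one satisfies $\|[O_{x_j}]\|\le\tau^{1/3}$. Indeed, fewer than $M$ annuli are then excluded by each type.

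\smallskip\noindent\textbf{Step 2: local forms.} For $F,F'$ holomorphic in the cluster variables near $t=0$, set
\[
\cB_l(F',F)=\int\chi'_{x_l}\prod_{j\ne l}\chi_{x_j,\tau}\ \overline{F'(0,\bw)}\ \sD_l(gF)(0,\bw)\ W_{\rm out}\,d\bw,
\]
where $\sD_l$ acts on the $l$-th cluster. The form $\cB_l(\Psi'^+,\Psi^+)$ differs from $[O_{x_l}](\Psi',\Psi)$ by the cutoffs $\chi_{x_j,\tau}$, and by factors $u(w_i,x_j)^{\alpha\tau}$ and $(1-t_i/x_j)^{\alpha\tau}$. By regularity and~\eqref{eq:crude}, the difference has norm at most $\sqrt\tau\rho^{-C}$.

By Step~1 with $s=\tau$, the functional $\cB_l(\Psi^+,\cdot)$ is the $L^2(W^+)$ scalar product with a function of norm at most $\tau^{-C}\|\Psi\|$. This function is the product of $g^{-1}\Psi^+(0,\bw)$, the cutoffs and the Cauchy kernel. It is therefore holomorphic off the caps $B(x_j,2\rho^2)$. The same holds for $\cB_l(\cdot,\Psi^+)$.

\smallskip\noindent\textbf{Step 3: local rotations.} In the coordinate centered at $x_j$, let $v=\zeta(|w|^2)w$. Here $\zeta$ is a fixed real cutoff, equal to $1$ near $0$ and vanishing near all other pinned points. Put
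\[
J_jF=\cG^{-1}\sum_i\partial_i\big(v(w_i)\,\cG F\big)=\cM_vF+\B_*\sum_i\frac{v(w_i)\bar w_i}{1+|w_i|^2}\,F,
\]
the sums running over all $n+Mk$ variables. The pair terms of $J_j$ are $-\alpha\frac{v(w_i)-v(w_l)}{w_i-w_l}$, which are bounded. So $J_j\Psi^+$ is holomorphic off the annulus where $\zeta$ varies. By Lemma~\ref{lem:dec}, $\|(1-P)J_j\Psi^+\|\le Cn^2\|\Psi^+\|$.

We claim that for $F=\Psi^+$ and $F'=\Psi'^+$,
\begin{equation}\label{eq:rot}
\cB_l(F',J_jF)-\cB_l(J_jF',F)=\delta_{jl}\,\mathrm{spin}(O)\,\cB_l(F',F).
\end{equation}
On $\cG F$ the operator $J_j$ is a sum of one-body terms. On the $j$-th cluster it acts on $gF$ as the Euler operator plus a real constant. The constant cancels in~\eqref{eq:rot}, and the Euler operator contributes $\delta_{jl}$ times the order of $\sD_l$. It does not act on the other clusters. On the outer variables the real function $\partial v$ cancels. What is left is $\sum_i\zeta(|w_i|^2)(w_i\partial_i-\bar w_i\db_i)$, applied to the integrand of $\cB_l$ without its cutoffs. This vector field is divergence free and tangent to the diagonals. Integrating by parts moves it onto the cutoffs and yields $\delta_{jl}\,j'$. This proves~\eqref{eq:rot}.

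By Step~2 and~\eqref{eq:dec}, we may replace $J_j$ by $PJ_j$ in~\eqref{eq:rot}, with an error $O(\tau^{-C}e^{-c\sqrt n})\|\Psi'\|\|\Psi\|$. The operator $PJ_j$ preserves the space of the $\Psi^+$, which has dimension $\operatorname{rank}\cV$. By our choice of $M$, the forms $\cB_l$ on this space satisfy a relation $\sum_lc_l\cB_l=0$, with $\max_l|c_l|=c_j=1$ for some $j$. Multiply~\eqref{eq:rot} by $c_l$ and sum over $l$. The left sides cancel, and $\cB_j=O(\tau^{-C}e^{-c\sqrt n})$. Thus $\|[O_{x_j}]\|\le\tau^{1/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:metric}}

We work with KZ-flat sections and write $H=H_n$. Let $\mathsf a$ be the largest of the norms of the forms $\partial_{y_a}H$ at a given $\by$, with derivatives measured in the spherical metric. We show that $\mathsf a=O(n^{-\infty})$. By relabeling and rotating, we may assume that the maximum is attained at $a=1$ and that $y_1=0$. By continuity we may assume that no tracer is at infinity.

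Take the annulus $\mathcal R$ of Proposition~\ref{prop:spin}. For forms depending on $x$, write $\simeq$ if their difference, integrated against any fixed smooth function supported in $\mathcal R$, has norm $O(n^{-\infty})(1+\mathsf a)$. Put
\[
A(x)=\frac{\bar x}{1+|x|^2},\qquad\sE(x)=\sum_l\frac\kappa{x-w_l}+\sum_a\frac\gamma{x-y_a}-\beta A(x).
\]
Up to smooth nonvanishing factors, the quantities $S_1$, $S_2$ and $T(0)$ in the coordinate centered at $x$ are $\sE$, $\partial\sE+2A\sE$ and $T(x)$. First derivatives of~\eqref{eq:Xi} give $[\chi\sE]\simeq0$ and $[(\partial_x\chi)\sE]\simeq0$. Integration by parts in $x$ then gives $[\chi\,\partial\sE]\simeq0$. With the second derivatives of~\eqref{eq:Xi}, we obtain
\begin{equation}\label{eq:small}
[\chi\sE]\simeq[\chi\,\partial\sE]\simeq[\chi\sE^2]\simeq[\chi T]\simeq0 .
\end{equation}

Let $v_x(w)=1/(x-w)$, and define $\cM$ with the weight $\widehat W$. Expanding the squares gives the identity
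\begin{multline}\label{eq:stress}
T+\frac{(\sE+\beta A)^2}{2\kappa}=\cM_{v_x}+\sum_l\Big(\frac{\B A(w_l)}{x-w_l}-\frac{\alpha/2}{(x-w_l)^2}\Big)\\
+\sum_a\Big(\frac{\B'A(y_a)}{x-y_a}+\frac{h+\nu/2}{(x-y_a)^2}\Big).
\end{multline}
As in~\eqref{eq:ward},
\[
[\chi\cM_{v_x}]=\sum_a\frac{\partial_{y_a}[\chi]}{x-y_a}-\Big[\sum_l\frac{\partial_{w_l}\chi}{x-w_l}\Big].
\]
The last term is a multiple of an observable of spin two, plus a function bounded by $Cn\rho^{-1}1_{\chi\ne1}$. Since $\int1_{\chi\ne1}\,d\sigma(x)\le2n\rho^2$ for every $\bw$, this term is $\simeq0$.

Next we remove $\chi$ from the first term. Choose a smooth $v$ of unit length at $y_a$ that vanishes near $\mathcal R$ and near the other tracers. Then $v(y_a)\partial_{y_a}[1-\chi]=[(1-\chi)\cM_v]$. By~\eqref{eq:ward} and Lemma~\ref{lem:dec}, $\|\cM_v\Psi\|\le(Cn+\mathsf a)\|\Psi\|$. So $\partial_{y_a}[\chi]\simeq\partial_{y_a}H$, by Cauchy--Schwarz. The cutoff can likewise be dropped from multiplication operators with at most simple poles in $x$.

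Multiply~\eqref{eq:stress} by $\chi$, express $\sum_l(x-w_l)^{-2}$ through $\partial\sE$, and use~\eqref{eq:small}. With constants $c_1,c_2=O(n^2)$, we find
\begin{align}
\sum_a\frac{\partial_{y_a}H+\B'A(y_a)H}{x-y_a}+\B\Big[\sum_l\frac{A(w_l)}{x-w_l}\Big]&\simeq\Big(c_1A(x)^2+\sum_a\frac{c_2}{(x-y_a)^2}\Big)H,\label{eq:one}\\
\kappa\Big[\sum_l\frac1{x-w_l}\Big]&\simeq\Big(\beta A(x)-\sum_a\frac\gamma{x-y_a}\Big)H .\label{eq:two}
\end{align}
Let $\zeta$ be radial, equal to $1$ inside $\mathcal R$ and to $0$ outside it. Test~\eqref{eq:one} against $\db\zeta$ and $\db(x^2\zeta)$, and~\eqref{eq:two} against $\db(x\zeta)$. The terms in $A(x)$ vanish by angular integration. The Cauchy--Pompeiu formula evaluates the others, and shows that the three forms
\[
\partial_{y_1}H+\B\Big[\sum_l(\zeta A)(w_l)\Big],\qquad\Big[\sum_lw_l^2\,(\zeta A)(w_l)\Big],\qquad\Big[\sum_lw_l\,\zeta(w_l)\Big]
\]
have norm $O(n^{-\infty})(1+\mathsf a)$. But $w-w^2A(w)=\overline{A(w)}$, so the third form minus the second is the adjoint of $[\sum_l(\zeta A)(w_l)]$. Hence $\mathsf a=O(n^{-\infty})(1+\mathsf a)$, and $\mathsf a=O(n^{-\infty})$.

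Along any fixed path, $H_n$ therefore agrees with its parallel transport up to factors $1+O(n^{-\infty})$. It is also permutation invariant. Normalize it to have the trace of $G$ at a base point. Every limit point is then a nonnegative form invariant under the braid monodromy, and equals $G$ by irreducibility. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Take $\eps$ as in Theorem~\ref{thm:screen}(ii) or (iii), and fix a large $n$. The bath factor in~\eqref{eq:states} is holomorphic in $\by$, so $\db_{y_a}\Psi_\Phi=\Psi_{\db_{y_a}\Phi}$. The problem is thus exactly that of the form
\[
\int_\Omega\Big(\sum_a4\omega(y_a)^2\,Q_N(\db_{y_a}\Phi)+U\,Q_N(\Phi)+N^{-\theta}V_N(\Phi)\Big)dA
\]
on symmetric $\Phi\in H^1_0(\Omega;\cP)$, relative to the squared norm $\int_\Omega Q_N(\Phi)\,dA$. Let $E_j(n)$ be the eigenvalues of the problem obtained by restricting to $\Phi(\by)\in E_\by$, replacing $W_N$ and $\omega$ by their limits, and deleting $V_N$. We show that $E_j(n,N)\to E_j(n)$.

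\smallskip\noindent\textbf{Upper bound.} The spaces $E_\by$ form a holomorphic subbundle, so $\db_{y_a}$ preserves its sections. For a smooth compactly supported section, the terms in $Q_N$ converge by~\eqref{eq:WN} and dominated convergence. The interaction term is at most $N^{\alpha-\theta+o(1)}\to0$, by Proposition~\ref{prop:contact}. Min-max gives $\limsup E_j(n,N)\le E_j(n)$.

\smallskip\noindent\textbf{Lower bound.} Let $\Phi_N$ be normalized, with bounded energy. We have $Q_N\ge c|\cdot|_0^2$, and $\db$ controls the full gradient under Dirichlet conditions. So $\Phi_N$ is bounded in $H_0^1(\Omega;\cP)$, and a subsequence converges to some $\Phi$, weakly in $H^1$ and strongly in $L^2$. Write $\Phi_N=\Phi_N^E+\Phi_N^\perp$ according to $\cP=E_\by\oplus E_\by^\perp$. By Proposition~\ref{prop:contact},
\[
\int_\Omega Q_N(\Phi_N^\perp)\le N^{-1+o(1)}\int_\Omega\big(V_N(\Phi_N)+V_N(\Phi_N^E)\big)\le N^{-1+o(1)}(N^\theta+N^\alpha)\to0 .
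\]
Hence $\Phi(\by)\in E_\by$ almost everywhere, and no mass is lost to molecules. Since $W_N\le CW$, norms, scalar products and potential energies of such sequences converge to those of their limits.

After passing to a further subsequence, $W_N\to W$ almost everywhere. By Egorov's theorem the convergence is uniform on compact sets that exhaust $\Omega\times\C^n$ up to a null set. Weak lower semicontinuity on these sets shows that the kinetic energy can only decrease in the limit. Finally $V_N\ge0$. Applying this to the span of the first $j$ eigenfunctions gives $\liminf E_j(n,N)\ge E_j(n)$.

\smallskip\noindent\textbf{Conclusion.} By Lemma~\ref{lem:iso}, $E_j(n)$ is the $j$-th eigenvalue of the form
\[
\int_\Omega\Big(\sum_a4\omega(y_a)^2|\db_{y_a}\Gamma|^2+U|\Gamma|^2\Big)dA
\]
on equivariant sections of $\cV$, for the metric $H_n\prod_{a<b}|y_a-y_b|^{-1}$. By Theorem~\ref{thm:metric}, these eigenvalues converge as $n\to\infty$ to those for the metric $G\prod_{a<b}|y_a-y_b|^{-1}$. The unitary connection of this metric is~\eqref{eq:KZ}, which is flat. An integration by parts therefore turns the kinetic term into $\int_\Omega|\nabla\Gamma|^2dA$, and $E_j(n)\to E_j^{\rm eff}$. \qed

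\end{document}
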